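\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\Var}[1]{\mathbf{Var}\left[\,#1\,\right]}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Balls into Bins via Local Search:\\ Tie Breaking and the Heavily Loaded Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the local search allocation, each ball starts at a random vertex of an $n$-vertex graph and walks to less loaded neighbors until it reaches a local minimum. On bounded-degree expanders, $n$ balls are known to produce a maximum load of $\Theta(\log\log n)$. We show that whether this advantage survives for $m\gg n$ balls depends on how ties are broken. Our main result is a local tie-breaking rule under which, on every bounded-degree expander and for every $m$, all loads are $m/n\pm\Oh(\log\log n)$ with high probability. With the usual random tie breaking this is false: we construct bounded-degree expanders on which the maximum load is $m/n+\Theta(\log n)$. On an arbitrary bounded-degree graph, the deviations under our rule are at most of the order of the maximum of the Gaussian free field. On grids of dimension $d\geq3$ they are of order $(\log n)^{1/d}$. On expanders and on these grids, no tie-breaking rule does better by more than a constant factor.
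\end{abstract}

\section{Introduction}

When $n$ balls are thrown into $n$ bins at random, the maximum load is typically of order $\log n/\log\log n$. If each ball inspects two random bins and joins the lighter one, this drops to order $\log\log n$~\cite{ABKU}, and an asymmetric treatment of ties improves the constant~\cite{Voc}. Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV} proved that the advantage is permanent: after any number $m$ of balls, the maximum load is $m/n+\Oh(\log\log n)$.

Bogdan, Sauerwald, Stauffer and Sun~\cite{BSSS13} introduced a process for bins that form a graph $G=(V,E)$ and can only be inspected locally. In their \emph{local search allocation}, each ball is born at a uniformly random vertex. As long as some neighbor has a strictly smaller load, the ball moves to a neighbor of smallest load. It is placed where it stops. Their main theorem is that $n$ balls produce a maximum load of $\Theta(\log\log n)$ on every expander of bounded degree.

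Much less is known for more balls. Let $X_v^{(m)}$ be the load of $v$ after $m$ balls, and define the \emph{gap} by
\[
 \Gap^{(m)}=\max_{v\in V}\Big|X_v^{(m)}-\frac mn\Big|.
\]
Bringmann, Sauerwald, Stauffer and Sun~\cite{BSSS16} showed that the maximum load on bounded-degree expanders is $\Oh(m/n+\log\log n)$, with a constant factor in front of $m/n$. For the gap itself they have the bound given by the diameter, which is $\Oh(\log n)$. This leaves the question of whether local search, like the two-choice process, has a doubly logarithmic gap for all $m$.

We show that the answer is decided by the tie-breaking rule. Adjacent loads never differ by more than one, so all lighter neighbors of a vertex are tied, and the rule determines the entire route of a ball. We propose the following \emph{potential rule}. Every vertex $v$ stores a real number $\phi_v$, its \emph{potential}. Initially, $\phi$ is drawn uniformly from the polytope
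\[
 \Omega=\Big\{\phi\in\R^V\colon \sum\nolimits_v\phi_v=0,\ \ |\phi_u-\phi_v|\leq1\text{ for all }\{u,v\}\in E\Big\}.
\]
A ball breaks ties in favor of the neighbor of smallest potential. After the ball is placed, a \emph{token} is released at its birthplace $u$, carrying the number $c=\phi_u$. When the token is at a vertex $x$, it finds the neighbor $y$ of smallest potential and sets
\[
 \phi_x:=1+\min\{c,\phi_y\}.
\]
If $\phi_y<c$, the token decreases $c$ by one and moves to $y$. Otherwise it disappears.

In the theorems below, an \emph{expander} is a member of a sequence of graphs whose Laplacians have spectral gap bounded away from zero. All asymptotics are as $n\to\infty$ and are uniform in $m$.

\begin{thm}[Expander graphs]\label{thm:main}
Let $G$ be any expander of bounded degree, and let $m\geq n$ be arbitrary. Under the potential rule, $\Gap^{(m)}=\Theta(\log\log n)$ with probability $1-o(1)$.
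\end{thm}

No regularity or symmetry of $G$ is assumed, and the expansion may be arbitrarily weak. The theorem also controls the minimum load. In this respect local search beats the two-choice process, whose minimum load falls $\Theta(\log n)$ below the average~\cite{PTW}.

Uniformly random tie breaking is the default in~\cite{BSSS13,BSSS16}. For $m=n$, the main theorem of~\cite{BSSS13} holds both for this rule and for any fixed order of preference, so one might expect the rule to be immaterial for large $m$ as well. It is not.

\begin{thm}[Impact of tie-breaking rules]\label{thm:random}
There are constants $c,C>0$ and a sequence of bounded-degree expanders with the following property. If ties are broken uniformly at random, then for every $m\geq Cn\log n$ the maximum load is at least $m/n+c\log n$ with probability $1-o(1)$.
\end{thm}

Thus the diameter bound cannot be improved for random tie breaking on general expanders. At $m=\Theta(n\log n)$, random local search on these graphs is within a constant factor of not searching at all.

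Theorem~\ref{thm:main} comes from a bound for all graphs of bounded degree. Let $L$ be the Laplacian of $G$ and $L^+$ its pseudoinverse. The \emph{Gaussian free field} $(\Gamma_v)_{v\in V}$ is the centered Gaussian vector with covariance $L^+$. Let $\mathcal R_r$ be the largest variance of the average of $\Gamma$ over a ball of radius $r$.

\begin{thm}[General graphs]\label{thm:general}
For every $\Delta$ there is a constant $C$ such that the following holds under the potential rule, for every connected graph of maximum degree at most $\Delta$ and all integers $m,r\geq0$. With probability at least $1-n^{-3}$,
\[
 \Gap^{(m)}\leq 2r+1+C\sqrt{\mathcal R_r\log n}.
\]
Moreover, $\Ex{\Gap^{(m)}}\leq 1+C\,\Ex{\max_v\Gamma_v}$.
\end{thm}

As in~\cite{BSSS13}, the $d$-dimensional \emph{grid} is the torus $\mathbb Z_\ell^d$ with $n=\ell^d$ and $d$ constant. The second bound gives an expected gap of $\Oh(\sqrt n)$ for $d=1$ and $\Oh(\log n)$ for $d=2$. In higher dimensions we find the exact order.

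\begin{thm}[Grid graphs]\label{thm:grid}
Let $G$ be a grid of dimension $d\geq3$, and let $m\geq0$ be arbitrary. Under the potential rule, with probability $1-o(1)$,
\[
 \max_{m\leq i\leq m+n\log n}\Gap^{(i)}=\Theta\big((\log n)^{1/d}\big).
\]
\end{thm}

The exponent differs from the one for $n$ balls, where the maximum load is of order $(\log n/\log\log n)^{1/(d+1)}$~\cite{BSSS13}. Our last result shows that the potential rule is optimal in Theorems~\ref{thm:main} and~\ref{thm:grid}.

\begin{thm}[Lower bounds]\label{thm:lower}
Consider any tie-breaking rule that does not know the birthplaces of future balls. On every connected graph of bounded degree and for every $m\geq n$, we have $\Gap^{(m)}=\Omega(\log\log n)$ with probability $1-o(1)$. On the grid of dimension $d\geq3$ and for every $m\geq0$, we have $\max_{m\leq i\leq m+n\log n}\Gap^{(i)}=\Omega((\log n)^{1/d})$ with probability $1-o(1)$.
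\end{thm}

The potential rule is cheap to run. On every graph, a token makes fewer than one move in expectation (Lemma~\ref{lem:stationary}). Tokens only permute the fractional parts of the potentials, so each vertex needs to store just an integer and a rank in $\{1,\dots,n\}$. The one global step is the choice of the initial potentials. It is made once, before any ball arrives, and can be done in polynomial time up to a small error in total variation~\cite{DFK}. That error is simply added to the failure probabilities.

The rule is analyzable because it is exactly solvable. At all times, the potentials form a uniformly random Lipschitz function with the correct average. Their integer parts evolve by local search with the same birthplaces and the same tie breaking as the true loads. Monotonicity then keeps the true loads close to the potentials forever, although they start from the empty configuration. In particular, we never have to estimate a mixing time.

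We do not know whether the graphs in Theorem~\ref{thm:random} can be made regular, and we make no claim of optimality for grids of dimension one or two.

\medskip
{\bf Further Related Work.}
In the graphical two-choice process, a ball chooses between the endpoints of a random edge~\cite{KP,PTW}. For that process, Bansal and Feldheim~\cite{BF} showed that every strategy leaves a difference of $\Omega(\log n)$ between the largest and smallest loads. They obtained polylogarithmic upper bounds with a strategy that tracks the loads of large sets; see~\cite{Oke} for sharper bounds. They also record a suggestion of Peres that the greedy strategy should behave like the Gaussian free field. Theorem~\ref{thm:general} is an upper bound of that form for local search. On the lattice, local search is essentially the sandpile model of Evans and Rezakhanlou~\cite{ER}.

The walk of our token is a step of the event-chain Monte Carlo method of Bernard, Krauth and Wilson~\cite{BKW}, applied to $\Omega$. It is also a relative of Sch\"utzenberger's promotion, which gives Markov chains with uniform stationary distribution on linear extensions~\cite{AKS}. What is new here is that this walk projects to a local search allocation and can steer another one.

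The uniform measure on $\Omega$ is the random surface with the hammock potential, which goes back to Brascamp, Lieb and Lebowitz~\cite{BLL}. We need Gaussian tail bounds for it. The estimates of~\cite{PSY,KLP} concern integer-valued Lipschitz functions on sufficiently good expanders, and those of~\cite{MP} require a potential whose second derivative is positive almost everywhere. We therefore prove the estimate we need in Section~\ref{sec:general}. The proof uses the duality method of~\cite{HS,Kla09} and the recent solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture~\cite{BKL,BK}. For Theorem~\ref{thm:main}, the earlier bound of Klartag~\cite{Kla23} suffices (Remark~\ref{rem:klartag}).

\section{Basic properties}\label{sec:basic}

Throughout, $G$ is connected, has $n\geq3$ vertices, and has maximum degree at most $\Delta$. We write $N_v$ for the set of neighbors of $v$, and $B_v^r$ for the set of vertices within distance $r$ of $v$. The birthplace of ball $i$ is $U_i$. A vector $h\in\R^V$ is \emph{smooth} if $|h_u-h_v|\leq1$ for every edge $\{u,v\}$.

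A tie-breaking rule supplies, for each ball, a family $\xi=(\xi_v)_{v\in V}$, where $\xi_v$ is an ordering of $N_v$. Random tie breaking uses independent uniformly random orderings. The potential rule orders neighbors by increasing potential. For a smooth $h\in\mathbb Z^V$, let $T_{u,\xi}h$ be the result of adding a ball born at $u$. This ball repeatedly moves to the first neighbor of smaller load, and each move lowers the load it sees by exactly one. It stops at a local minimum, so $T_{u,\xi}h$ is smooth.

The first lemma is a form of the monotonicity found in~\cite{BSSS13}.

\begin{lem}[Monotonicity]\label{lem:mono}
If $h\leq h'$ are smooth integer vectors, then $T_{u,\xi}h\leq T_{u,\xi}h'$. Consequently, for fixed birthplaces and orderings, lowering the initial loads or deleting balls cannot increase any load.
\end{lem}
\begin{proof}
Let $u=u_0,\dots,u_j$ be the path of the ball in $h$. The inequality can only fail if $h_{u_j}=h'_{u_j}$. In that case smoothness gives $h'_{u_i}\leq h'_{u_j}+j-i=h_{u_i}$, so $h$ and $h'$ agree on the whole path. Hence every lighter neighbor of $u_i$ in $h'$ is also lighter in $h$, and for $i<j$ the vertex $u_{i+1}$ is lighter in both. So the ball follows the same path in $h'$ and also stops at $u_j$. The statement on deleting balls follows because $T_{u,\xi}h\geq h$.
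\end{proof}

We call $\phi$ \emph{generic} if no coordinate is an integer and no two coordinates differ by an integer. The initial potentials are almost surely generic. Integer parts of vectors are taken coordinatewise.

\begin{lem}[Token walk]\label{lem:token}
Let $\phi$ be smooth and generic, and let $\xi$ order neighbors by increasing $\phi$. Suppose that a token released at $u_0$ visits $u_0,\dots,u_k$ and turns $\phi$ into $\phi'$. Then:
\begin{enumerate}
\item[(i)] $\phi'$ is smooth and generic, and $\sum_v\phi'_v=\sum_v\phi_v+1$;
\item[(ii)] $\lfloor\phi'\rfloor=T_{u_0,\xi}\lfloor\phi\rfloor$;
\item[(iii)] a token released at $u_k$ in the potentials $-\phi'$ visits $u_k,\dots,u_0$ and produces $-\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $c=\phi_{u_0}$. At $u_i$ the token carries $c-i$. Every vertex visited earlier has potential above $c-i$, both before and after its update, so it has no effect on the token. Thus, for $i<k$, the vertex $u_{i+1}$ is the neighbor of $u_i$ with smallest $\phi$, and $\phi_{u_{i+1}}<c-i$. Together with smoothness and genericity, this gives
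\[
 \phi_{u_i}=c-i+s_i,\qquad \phi'_{u_i}=c-i+s_{i+1}\qquad(0\leq i\leq k),
\]
where $0=s_0<s_1<\dots<s_k<s_{k+1}=1$. In particular $\dist(u_0,u_i)=i$, so only consecutive vertices of the path are adjacent.

(i) The increments add up to one, and the fractional parts are permuted. The update rule gives $\phi'_x\leq\phi_y+1\leq\phi'_y+1$ for all adjacent $x,y$, so $\phi'$ is smooth.

(ii) There is a unique $j$ with $s_j<\lceil c\rceil-c<s_{j+1}$. The only integer part that changes is that of $u_j$, which grows by one. For $i\leq j$ we have $\lfloor\phi_{u_i}\rfloor=\lfloor c\rfloor-i$, so a ball searching in $\lfloor\phi\rfloor$ follows $u_0,\dots,u_j$. It stops there, because every neighbor $y$ of $u_j$ has $\phi_y\geq\phi'_{u_j}-1>\lfloor c\rfloor-j$.

(iii) For $i\geq1$, the neighbor of $u_i$ with largest $\phi'$ is $u_{i-1}$. Indeed, $\phi'_{u_{i-1}}=\phi_{u_i}+1$, while $u_{i+1}$ and the neighbors off the path have smaller values. The reverse token arrives at $u_i$ carrying $-\phi'_{u_k}-(k-i)=-(c-i+1)$. For $i\geq1$ this exceeds $-\phi'_{u_{i-1}}$, so the token writes $1-\phi'_{u_{i-1}}=-\phi_{u_i}$ and moves to $u_{i-1}$. At $u_0$, no neighbor has $\phi'$ above $c+1$, so the token writes $-c$ and disappears.
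\end{proof}

Let $\phi^{(m)}$ be the potentials after $m$ balls, and let $\Omega+t$ be the polytope obtained by adding $t$ to every coordinate.

\begin{lem}[Stationarity]\label{lem:stationary}
For every $m\geq0$, the vector $\phi^{(m)}$ is uniformly distributed on $\Omega+m/n$. The expected number of moves of each token is $1-1/n$.
\end{lem}
\begin{proof}
The map $(\phi,u_0)\mapsto(\phi',u_k)$ sends the generic part of $(\Omega+t)\times V$ into $(\Omega+t+1/n)\times V$. It is injective by Lemma~\ref{lem:token}(iii). For each fixed path of the token it is a permutation of coordinates followed by a translation, so it preserves volume. The two sets have equal volume, and hence the uniform distribution is mapped to the uniform distribution. The first claim follows by induction, since $U_{m+1}$ is uniform and independent of $\phi^{(m)}$.

For the second claim, uniformity gives $\Ex{\phi_{u_0}}=t$ and $\Ex{\phi'_{u_k}}=t+1/n$. Now take expectations in $\phi'_{u_k}=\phi_{u_0}+1-k$.
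\end{proof}

\begin{lem}[Comparison with the potentials]\label{lem:compare}
Under the potential rule, almost surely for all $m$,
\[
 \Gap^{(m)}\leq\|\phi^{(0)}\|_\infty+\|\phi^{(m)}-m/n\|_\infty+1.
\]
\end{lem}
\begin{proof}
Let $h^{(m)}=\lfloor\phi^{(m)}\rfloor$. By Lemma~\ref{lem:token}(ii), $h^{(m)}$ and $X^{(m)}$ arise from $h^{(0)}$ and $X^{(0)}=0$ by the same sequence of maps $T_{u,\xi}$. These maps commute with adding an integer to all coordinates. By Lemma~\ref{lem:mono}, the inequalities
\[
 h^{(m)}-\max_vh^{(0)}_v\leq X^{(m)}\leq h^{(m)}-\min_vh^{(0)}_v,
\]
which hold for $m=0$, therefore hold for all $m$. Removing the integer parts costs at most one on each side.
\end{proof}

\section{General graphs}\label{sec:general}

By Section~\ref{sec:basic}, it remains to study a single random point of $\Omega$. In this section, $C,C',\dots$ denote constants that depend only on $\Delta$.

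\begin{pro}[Gaussian tails]\label{pro:gauss}
If $\phi$ is uniform on $\Omega$, then for all $\theta\in\R^V$,
\[
 \Ex{\exp(\theta^{\mathsf T}\phi)}\leq\exp\big(C\,\theta^{\mathsf T}L^+\theta\big).
\]
\end{pro}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:general}}]
Let $\phi$ be uniform on $\Omega$, and let $\theta$ be the uniform probability vector on $B_v^r$. Then $\theta^{\mathsf T}L^+\theta\leq\mathcal R_r$. By Proposition~\ref{pro:gauss} and Markov's inequality, $|\theta^{\mathsf T}\phi|\leq C'\sqrt{\mathcal R_r\log n}$ with probability at least $1-n^{-5}$. Smoothness gives $|\phi_v|\leq r+|\theta^{\mathsf T}\phi|$. Apply this to all $v$ and to both $\phi^{(0)}$ and $\phi^{(m)}-m/n$. The first claim then follows from Lemmas~\ref{lem:stationary} and~\ref{lem:compare}.

Proposition~\ref{pro:gauss} and Lemma~\ref{lem:talagrand} give $\Ex{\max_v\phi_v}\leq C'\,\Ex{\max_v\Gamma_v}$. Since $\phi$ is symmetric and has sum zero, $\Ex{\|\phi\|_\infty}\leq2\,\Ex{\max_v\phi_v}$. This proves the second claim.
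\end{proof}

We first describe the proof of Proposition~\ref{pro:gauss} informally. Duality reduces a variance bound to a bound on the mean of a vector field $w$ that is tangent to the boundary of $\Omega$ and has a small derivative. Tangency to the facet $\{\phi_u-\phi_v=1\}$ means that $w_u=w_v$ there. From most points of $\Omega$, this facet can be reached by a bounded number of small translations, so $w_u-w_v$ is small on most of $\Omega$. The other points are handled by the Poincar\'e inequality, whose constant is governed by the very variance we want to bound. These points have small measure, so the resulting term can be absorbed. To obtain Gaussian tails, we carry this out for a family of tilted measures.

Let $\mathcal H$ be the space of vectors in $\R^V$ with sum zero, equipped with the inner product
\[
 \langle x,y\rangle=\sum_{\{u,v\}\in E}(x_u-x_v)(y_u-y_v)=x^{\mathsf T}Ly.
\]
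For the rest of this section, norms, gradients and covariances refer to this inner product. For $S\subseteq V$, let $z_S=\mathbf 1_S-|S|/n\in\mathcal H$, and note that $\|z_S\|^2\leq\Delta|S|$. For $a\in\mathcal H$, let $\nu_a$ be the probability measure on $\Omega$ with density proportional to $e^{\langle a,\phi\rangle}$. With $\alpha_v=\langle a,z_{\{v\}}\rangle$ we have $\langle a,\phi\rangle=\sum_v\alpha_v\phi_v$ and $\sum_v\alpha_v=0$.

We call $a$ \emph{moderate} if the mean of $\nu_a$ lies in $\frac12\Omega$. In the next four lemmas, $a$ is moderate and $\phi$ has distribution $\nu=\nu_a$. We use freely that marginals of log-concave densities are log-concave.

\begin{lem}[Slack]\label{lem:slack}
For all adjacent $u,v$ and all $t>0$, we have $\Pro{\phi_u-\phi_v\geq1-t}\leq4t$. Moreover, $|\alpha_v|\leq4\Delta$ for all $v$.
\end{lem}
\begin{proof}
We may assume $t\leq1/4$. The variable $Y=1-\phi_u+\phi_v$ is non-negative and log-concave, with mean at least $1/2$. Write $\Pro{Y>t}=e^{-\lambda t}$. The function $y\mapsto\Pro{Y>y}$ is log-concave and equals $1$ at $0$, so it is at most $e^{-\lambda y}$ for $y\geq t$. Thus $1/2\leq\Ex{Y}\leq1/4+1/\lambda$. Hence $\lambda\leq4$, which gives the first claim.

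It follows that $A_t=\{\phi\in\Omega\colon\phi+tz_{\{v\}}\in\Omega\}$ has measure at least $1-4\Delta|t|$. Its translate by $tz_{\{v\}}$ has measure $e^{t\alpha_v}\nu(A_t)\leq1$. Now let $t\to0$ from both sides.
\end{proof}

We call an edge $\{x,y\}$ \emph{tight} if $|\phi_x-\phi_y|>1-\epsilon$, where $\epsilon$ is fixed by the next lemma. For $a=0$, the lemma follows from a theorem of Cohen-Alloro and Peled~\cite{CP}. We give a short proof by entropy that also covers tilted measures.

\begin{lem}[Tight clusters]\label{lem:cluster}
There is $\epsilon=\epsilon(\Delta)\in(0,1/2)$ such that, for all $u\in V$ and all integers $s\geq1$, the probability that the component of $u$ in the graph of tight edges has more than $s$ vertices is at most $e^{-s}$.
\end{lem}
\begin{proof}
If the component is that large, then $u$ lies in a tree with $s$ edges, all of them tight. There are at most $\Delta^{2s}$ trees with $s$ edges that contain $u$. Fix one of them, and choose a set $I$ of $k\geq s/(\Delta+1)$ of its vertices that is independent in $G$. For $x\in I$, let $y(x)$ be a neighbor of $x$ in the tree. The vector $Z=(\phi_x-\phi_{y(x)})_{x\in I}$ has a log-concave density $p$ on $[-1,1]^k$. The probability that the tree is tight is at most $(2\epsilon)^k\sup p$.

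Let $\mathsf h$ be the differential entropy of $Z$. We use an entropy inequality of the type in~\cite{BM}. For every $z_0$, Jensen's inequality and log-concavity give
\[
 \sqrt{p(z_0)}\,e^{\mathsf h/2}\leq\int\sqrt{p(z_0)p(z)}\,dz\leq\int p\Big(\frac{z_0+z}2\Big)\,dz=2^k.
\]
Hence $\sup p\leq4^ke^{-\mathsf h}$.

To bound $\mathsf h$ from below, normalize $\phi$ to vanish at a vertex outside $I$, and condition on all values outside $I$. The values $\phi_x$ with $x\in I$ are then independent. Each has density proportional to $e^{\alpha_x\phi_x}$ on an interval $J_x$ of length at most $2$. By Lemma~\ref{lem:slack}, this density is at most $e^{8\Delta}/|J_x|$. Also, $|J_x|\geq\min_{y\in N_x}(1-\phi_x+\phi_y)$, so the same lemma gives $\Pro{|J_x|\leq t}\leq4\Delta t$. Conditioning does not increase entropy, and therefore
\[
 \mathsf h\geq\sum_{x\in I}\big(\Ex{\log|J_x|}-8\Delta\big)\geq-k\big(1+\log(4\Delta)+8\Delta\big).
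\]
For small $\epsilon$, the probability in the lemma is thus at most $\Delta^{2s}(C\epsilon)^{s/(\Delta+1)}\leq e^{-s}$.
\end{proof}

We write $H^1(\Omega)$ and $H^2(\Omega)$ for the usual Sobolev spaces on the interior of $\Omega$.

\begin{lem}[Reaching a facet]\label{lem:facet}
Let $u,v$ be adjacent, and let $g\in H^1(\Omega)$ have zero trace on the facet $\{\phi_u-\phi_v=1\}$. For every $\eta\in(0,1/2]$ there is a set $\mathcal B\subseteq\Omega$ with $\nu(\mathcal B)\leq\eta$ and
\[
 \int_{\Omega\setminus\mathcal B}g^2\,d\nu\leq\eta^{-C}\,\Ex{\|\nabla g\|^2}.
\]
\end{lem}
\begin{proof}
Let $\Omega'$ be obtained from $\Omega$ by relaxing the constraint $\phi_u-\phi_v\leq1$ to $\phi_u-\phi_v\leq1+\epsilon$. Extend $\nu$ to $\Omega'$ with the same exponential density, and extend $g$ by zero. Then $g\in H^1(\Omega')$, and $\mathcal E:=\int_{\Omega'}\|\nabla g\|^2d\nu=\Ex{\|\nabla g\|^2}$.

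For $\phi\in\Omega$, let $S(\phi)$ be the set of vertices reachable from $u$ by steps $x\to y$ with $\phi_x-\phi_y>1-\epsilon$, where the step $u\to v$ is forbidden. Two or more such steps descend by more than $1$, so $v\notin S(\phi)$. Define
\[
 \Phi_t(\phi)=\phi+t\epsilon\,z_{S(\phi)}\qquad(0\leq t\leq1).
\]
The only differences that increase are $\phi_x-\phi_y$ with $x\in S(\phi)$ and $y\notin S(\phi)$. Apart from $\phi_u-\phi_v$, these were at most $1-\epsilon$. So $\Phi_t(\phi)\in\Omega'$, and $\Phi_1$ increases $\phi_u-\phi_v$ by exactly $\epsilon$.

On $\Omega_s=\{\phi\in\Omega\colon|S(\phi)|\leq s\}$, the set $S(\phi)$ takes at most $\Delta^{2s}$ values. By Lemma~\ref{lem:slack}, each of the corresponding translations changes the density by a factor of at most $e^{4\Delta s}$. Thus, for every $F\geq0$,
\begin{equation}\label{eq:push}
 \int_{\Omega_s}F\circ\Phi_t\,d\nu\leq M_s\int_{\Omega'}F\,d\nu,\qquad M_s=(\Delta^2e^{4\Delta})^s.
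\end{equation}

Let $A_j=\{\phi\in\Omega'\colon\phi_u-\phi_v>1-j\epsilon\}$. We show by induction on $j$ that there is a constant $C_j$ with the following property: for every $\eta\in(0,1/2]$, some $\mathcal B\subseteq\Omega$ with $\nu(\mathcal B)\leq\eta$ satisfies $\int_{A_j\setminus\mathcal B}g^2d\nu\leq\eta^{-C_j}\mathcal E$. This proves the lemma, since $A_j=\Omega'$ once $j>2/\epsilon$. The case $j=0$ holds because $g=0$ on $A_0$.

For the inductive step, put $s=\lceil\log(2/\eta)\rceil$ and $\eta'=\eta/(2M_s)$. Let $\mathcal B'$ be the set given for $j-1$ and $\eta'$, and define
\[
 \mathcal B=(\Omega\setminus\Omega_s)\cup\{\phi\in\Omega_s\colon\Phi_1(\phi)\in\mathcal B'\}.
\]
By Lemma~\ref{lem:cluster} and~\eqref{eq:push}, $\nu(\mathcal B)\leq\eta$. For almost every $\phi\in(\Omega\cap A_j)\setminus\mathcal B$, we have $\Phi_1(\phi)\in A_{j-1}\setminus\mathcal B'$ and
\[
 g(\phi)^2\leq2g(\Phi_1(\phi))^2+2\Delta s\int_0^1\|\nabla g(\Phi_t(\phi))\|^2\,dt.
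\]
Integrating and using~\eqref{eq:push} gives
\[
 \int_{A_j\setminus\mathcal B}g^2\,d\nu\leq2M_s\big((\eta')^{-C_{j-1}}+\Delta s\big)\mathcal E.
\]
Since $s\leq4\log(1/\eta)$, the factor in front of $\mathcal E$ is at most a constant power of $1/\eta$.
\end{proof}

\begin{lem}[Covariance]\label{lem:cov}
The largest eigenvalue $\sigma^2$ of the covariance of $\nu$ is at most $C$.
\end{lem}
\begin{proof}
Let $y\in\mathcal H$ be a corresponding unit eigenvector, and let $f(\phi)=\langle y,\phi-\Ex{\phi}\rangle$. Lemma~\ref{lem:bochner} provides a vector field $w\colon\Omega\to\mathcal H$ of class $H^1$, tangent to every facet, such that
\[
 \sigma^2=\langle y,\Ex{w}\rangle\qquad\text{and}\qquad\Ex{\|Dw\|_{\mathrm{HS}}^2}\leq\sigma^2.
\]
Here $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. For each edge $e=\{u,v\}$, choose an orientation and put $g_e=w_u-w_v$. By tangency, $g_e$ has zero trace on the facet $\{\phi_u-\phi_v=1\}$. Our choice of inner product gives
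\begin{equation}\label{eq:dual}
 \sigma^4\leq\|\Ex{w}\|^2=\sum_e\Ex{g_e}^2,\qquad
 \sum_e\Ex{\|\nabla g_e\|^2}=\Ex{\|Dw\|_{\mathrm{HS}}^2}\leq\sigma^2.
\end{equation}
For the last equality, expand both sides in an orthonormal basis of $\mathcal H$.

Fix $e$ and $\eta\in(0,1/2]$, and let $\mathcal B$ be the set given by Lemma~\ref{lem:facet} for $g_e$. Then
\[
 (1-\nu(\mathcal B))\,\Ex{g_e}=\int_{\Omega\setminus\mathcal B}g_e\,d\nu+\mathbf{Cov}[\,g_e,\mathbf 1_{\mathcal B}\,].
\]
The covariance is at most $\sqrt{\eta\Var{g_e}}$ in absolute value. By the KLS inequality (Lemma~\ref{lem:kls}), $\Var{g_e}\leq\kappa\sigma^2\,\Ex{\|\nabla g_e\|^2}$. Hence
\[
 \Ex{g_e}^2\leq8\big(\eta^{-C}+\eta\kappa\sigma^2\big)\,\Ex{\|\nabla g_e\|^2}.
\]
Summing over $e$ and using~\eqref{eq:dual}, we get $\sigma^2\leq8(\eta^{-C}+\eta\kappa\sigma^2)$. The choice $\eta=1/(16\kappa)$ yields
\begin{equation}\label{eq:sigma}
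 \sigma^2\leq16\,(16\kappa)^{C}.
\end{equation}
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:gauss}}]
Let $\Lambda(a)=\log\int e^{\langle a,\phi\rangle}d\nu_0$, and let $\Lambda^*$ be its Legendre transform. We recall the standard facts on exponential families. The mean of $\nu_a$ is $\nabla\Lambda(a)$, and $\nabla\Lambda$ is a diffeomorphism from $\mathcal H$ onto the interior of $\Omega$. The Hessian of $\Lambda^*$ at $\nabla\Lambda(a)$ is the inverse of the covariance of $\nu_a$.

By Lemma~\ref{lem:cov}, the Hessian of $\Lambda^*$ is therefore at least $1/C$ on $\frac12\Omega$. By symmetry, $\Lambda^*$ and its gradient vanish at $0$. Hence, using convexity for the first inequality, every $x\in\Omega$ satisfies
\[
 \Lambda^*(x)\geq\Lambda^*(x/2)\geq\frac{\|x\|^2}{8C}.
\]
Now let $a\in\mathcal H$ be arbitrary and $x=\nabla\Lambda(a)$. Then $\Lambda(a)=\langle a,x\rangle-\Lambda^*(x)\leq2C\|a\|^2$. Finally, $a=L^+\theta$ satisfies $\langle a,\phi\rangle=\theta^{\mathsf T}\phi$ and $\|a\|^2=\theta^{\mathsf T}L^+\theta$.
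\end{proof}

\section{Expander and grid graphs}\label{sec:examples}

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:grid} are instances of Theorem~\ref{thm:lower}, so only the upper bounds are proved here.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $\gamma$ be the spectral gap of $L$. Then $\mathcal R_r\leq1/(\gamma\min_v|B_v^r|)$. In a bounded-degree expander, $|B_v^r|\geq\min\{e^{cr},n/2\}$ for a constant $c>0$. So some $r=\Oh(\log\log n)$ has $\mathcal R_r\log n\leq1$, and Theorem~\ref{thm:general} gives $\Gap^{(m)}\leq2r+\Oh(1)$.
\end{proof}

\begin{rem}\label{rem:klartag}{\rm
Klartag~\cite{Kla23} proved Lemma~\ref{lem:kls} in dimension $n$ with $\kappa=\Oh(\log n)$. By~\eqref{eq:sigma}, this gives Theorem~\ref{thm:general} with $C$ replaced by a power of $\log n$. The proof above absorbs such a factor by enlarging the constant in $r$. So Theorem~\ref{thm:main} does not depend on~\cite{BKL,BK}.}
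\end{rem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:grid}}]
Let $r=\lceil(\log n)^{1/d}\rceil$, and let $\theta$ be the uniform probability vector on $B_v^r$. The eigenvalue of $L$ at the frequency $\zeta\in\ell^{-1}\mathbb Z^d\cap(-\frac12,\frac12]^d$ is $\Omega(|\zeta|^2)$. We split the frequencies at $|\zeta|=1/r$, using Parseval's identity for the high ones and $|\hat\theta|\leq1$ for the low ones. Since $d\geq3$, this gives
\[
 \theta^{\mathsf T}L^+\theta=\Oh\bigg(\frac{r^2}{|B_v^r|}+\frac1n\sum_{0<|\zeta|<1/r}|\zeta|^{-2}\bigg)=\Oh(r^{2-d}).
\]
Hence $\sqrt{\mathcal R_r\log n}=\Oh(r)$. Apply Theorem~\ref{thm:general} and take a union bound over the $\Oh(n\log n)$ times.
\end{proof}

\section{Impact of tie-breaking rules}\label{sec:random}

In this section ties are broken uniformly at random. We build a tree of large cliques in which every link pumps balls toward the root. A link is an independent set joined to part of the child clique and part of the parent clique. While a level is being filled, the link gives away many of its balls and receives few. Its vacancies are filled at the end, and we arrange that the child pays for them. As a result, the inner cliques complete each level slightly faster than the average load grows.

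We fix three constants in turn: a small $\rho>0$ with $1/\sqrt\rho$ an integer, a large multiple $s$ of $\rho^{-3}$, and a large even integer $d_0$. Put
\[
 b=\rho^{-2},\qquad p=\rho s,\qquad\delta=\rho/2000.
\]
Take the complete $b$-ary tree of depth $D$, where $D\to\infty$. Replace each node $i$ by a \emph{gadget} $V_i=K_i\cup Y_i$. Here $K_i$ is a clique of size $s$ with two disjoint subsets $P_i$ and $Q_i$ of size $p$, and $Y_i$ is an independent set of size $p/b$. Join $Y_i$ completely to $Q_i$. If $i$ has a parent $j$, also join $Y_i$ completely to $P_j$.

For each leaf $i$, choose one vertex of $P_i$ and call it a \emph{terminal}. On the $b^D$ terminals, place a $d_0$-regular expander $G_0$ of diameter at most $\delta D/4$. This is possible for large $d_0$: a random $d_0$-regular graph has all nontrivial eigenvalues at most $2\sqrt{d_0}$ in absolute value~\cite{Fri}, and hence has diameter $\Oh(\log(b^D)/\log d_0)$~\cite{Chu}. The resulting graph $G$ has bounded degree, and $D=\Theta(\log n)$.

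\begin{lem}[Expansion]\label{lem:expansion}
The graphs $G$ are expanders.
\end{lem}
\begin{proof}
The gadgets are connected and of bounded size, so it suffices to prove edge expansion after contracting them. Let $S$ contain at most half of the nodes, and let $S_0$ be the set of its non-leaf nodes. Counting the children of $S_0$ gives $b|S_0|\leq|S|+|\partial S|$, where $\partial S$ is the edge boundary. If $|\partial S|<|S|$, then at least half of the nodes of $S$ are leaves. They form at most two thirds of all leaves, so $G_0$ contributes $\Omega(|S|)$ boundary edges.
\end{proof}

For a non-leaf node $i$, let $R_i$ be the union of the gadgets of $i$, its children and its parent, if it has one.

\begin{lem}[A fast level]\label{lem:fast}
Let $\rho$ be small enough. Start from the loads $-\dist(\cdot,R_i)$, and let balls be born at each vertex according to a Poisson process of rate one. At time $1-\delta$, every vertex of $V_i$ has load at least $1$, with a probability that tends to $1$ as $s\to\infty$, uniformly in $i$, $D$ and $G_0$.
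\end{lem}
\begin{proof}
Let $Y^*$ be the union of the sets $Y_j$ over the children $j$ of $i$, so that $|Y^*|=p$. Call a vertex \emph{empty} if its load is $0$. By Lemma~\ref{lem:mono} we may delete balls. We keep only those that are born in $K_i\cup Y^*$ and land on an empty vertex of $K_i\cup Y_i\cup Y^*$.

All neighbors of these three sets lie in $R_i$, where the loads remain in $\{0,1\}$. So a ball born on an empty vertex stays there. A ball born on an occupied vertex moves to a uniformly random empty neighbor. It is deleted if there is no such neighbor, or if the chosen neighbor lies in the set $Q_j$ of a child. Each estimate below follows from the law of large numbers for Poisson and binomial variables, and holds with probability tending to $1$.

\emph{Balls gained.} Up to time $1/10$, fewer than $s/2$ balls are born in $K_i\cup Y^*$. So $K_i$ has at least $s/2$ empty vertices, and a ball born in $K_i\setminus P_i$ lands in $P_i$ with probability at most $2\rho$. Adding the balls born in $P_i\cup Y^*$, we see that $P_i$ receives at most $(0.4+o(1))p$ balls in this period. It therefore remains at least half empty. Hence a ball born on an occupied vertex of $Y^*$ goes to $P_i$ with probability at least $(p/2)/(p/2+p)=1/3$.

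At a vertex of $Y^*$, every birth but the first finds the vertex occupied. The expected number of such births up to time $1/10$ is $p(e^{-1/10}-9/10)>0.004p$. So by that time $K_i$ has gained at least $p/1000$ balls from $Y^*$.

\emph{Balls lost.} Let $\tau$ be the first time at which $K_i$ has at most $\sqrt\rho\,s$ empty vertices. By the above, $\tau>1/10$. Before time $\tau$, a ball born in $K_i$ can leave $K_i$ in two ways. It can land in $Y_i$, which happens at most $p/b$ times. Or it can be born in $P_i$ and land in $Y^*$, which has probability at most $p/(\sqrt\rho\,s)=\sqrt\rho$ for each ball born in $P_i$. Thus, for $1/10\leq t\leq\min\{\tau,1\}$, the number of occupied vertices of $K_i$ at time $t$ is at least
\[
 st+\frac p{1000}-2\sqrt\rho\,p-\frac pb-o(s).
\]
It follows that $\tau\leq1-\sqrt\rho-\rho/1000+\Oh(\rho^{3/2})$.

\emph{Completing the level.} As long as $K_i$ is not full, every ball born in $K_i\setminus P_i$ fills a vertex of $V_i$. So $K_i$ is full after an additional time of at most
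\[
 \frac{\sqrt\rho\,s+p/b}{s-p}+o(1)=\sqrt\rho+\Oh(\rho^{3/2}).
\]
From then on, every ball born in $Q_i$ fills a vertex of $Y_i$, until $Y_i$ is full. This takes time at most $1/b+o(1)=\Oh(\rho^2)$. The total time is at most $1-\rho/1000+\Oh(\rho^{3/2})$, which is below $1-\delta$ for small $\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:random}}]
We begin with a deterministic bound. A vertex whose gadget has height $h$ above the leaves is within distance $3h+2$ of a terminal. Such vertices form a fraction at most $b^{-h}$ of $V$, so the average distance to the set of terminals is at most $3$. By smoothness, after any number $m'$ of balls some terminal has load at least $m'/n-3$. Therefore every vertex of height $h$ has load at least
\begin{equation}\label{eq:floor}
 m'/n-\delta D/4-3h-5.
\end{equation}

Let $T=\lceil8D/\delta\rceil$ and $M=\lceil((1-\delta)T+1)n\rceil=\Theta(n\log n)$. Fix $m\geq M$. After the first $m-M$ balls, let the remaining ones arrive according to a Poisson process of rate $n$. Divide time into $T$ slots of length $1-\delta$, and put $t_r=(m-M)/n+r(1-\delta)$. With probability $1-o(1)$, for all $r\leq T$ the total number of balls at the end of slot $r$ is within $n$ of $t_rn$. We assume this from now on. In particular, at most $m$ balls have arrived by the end of slot $T$.

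Call a slot \emph{bad} for a non-leaf node $i$ if its balls, with their orderings, fail to produce the outcome of Lemma~\ref{lem:fast} when run from the loads $-\dist(\cdot,R_i)$. This has probability at most $q$, where $q\to0$ as $s\to\infty$. Events belonging to different slots are independent.

Let $Z_r(i)$ be the minimum load in $V_i$ at the end of slot $r$, minus $t_r$. If all loads in $R_i$ are at least $\lambda$, then by smoothness the load vector is at least $\lambda-\dist(\cdot,R_i)$. So Lemma~\ref{lem:mono} gives, for every non-leaf $i$,
\[
 Z_r(i)\geq\min_jZ_{r-1}(j)+\delta-\mathbf 1(\text{slot $r$ is bad for $i$}),
\]
where $j$ ranges over $i$ and its neighbors in the tree.

Start at the root with $r=T$, and apply this inequality repeatedly until we reach a leaf or $r=0$. This produces a walk in the tree, possibly with pauses, of some length $u$ with $D\leq u\leq T$. The probability that some such walk meets more than $\delta u/4$ bad slots is at most
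\[
 \sum_{u\geq D}(b+2)^u\,2^u\,q^{\delta u/4},
\]
which is $o(1)$ if $s$ is large enough. Outside this event, if the walk ends at height $h$, then~\eqref{eq:floor} gives
\[
 Z_T(\mathrm{root})\geq\tfrac34\delta u-\tfrac14\delta D-3h-6.
\]
Either $h=0$ and $u\geq D$, or $u=T$ and $h\leq D$. In both cases the right-hand side is at least $\delta D/2-6$. Since $t_T\geq m/n-2$, the maximum load after $m$ balls is at least $m/n+\delta D/2-8$.
\end{proof}

\section{Lower bounds for arbitrary rules}\label{sec:lower}

We use twice that the numbers of balls born at the different vertices are negatively associated~\cite{DR}. Thus, for increasing events that depend on the births in disjoint sets of vertices, the probability that none occurs is at most what it would be if they were independent.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
We start with graphs of bounded degree, adapting the counting argument of~\cite{BSSS13}. Put $t=m/n$, $N=\lfloor n/\log n\rfloor$ and $k=\lfloor\log\log n/(20\log\Delta)\rfloor$. Condition on the first $m-N$ balls, and let $Z$ be the set of vertices whose load is then below $t-k$. If $|Z|>N$, then $\Gap^{(m)}>k$. Otherwise, the set $W$ of vertices at distance more than $2k+1$ from $Z$ has size at least $n-N\Delta^{2k+2}\geq n/2$.

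Suppose that $\Gap^{(m)}\leq k$, so that no load exceeds $t+k$ up to time $m$. Let $v\in W$. All loads in $B_v^{2k+1}$ are at least $t-k$, so any of the last $N$ balls that is born at $v$ makes at most $2k$ moves. It lands in $B_v^{2k}$, where each vertex has room for at most $2k$ more balls. Hence at most $2k\Delta^{2k+1}<\sqrt{\log n}$ of the last $N$ balls are born at $v$. However, each vertex is the birthplace of at least $\sqrt{\log n}$ of these balls with probability $n^{-o(1)}$. So with probability $1-o(1)$ this happens for some $v\in W$, and then $\Gap^{(m)}>k$.

\medskip
We turn to the grid. The idea is that a region can receive a surplus of births that it cannot export unless it rises above its surroundings. Let $k=\lfloor c_1(\log n)^{1/d}\rfloor$ and $M=k^2n\leq n\log n$. Let $\mathcal G$ be the event that $\Gap^{(i)}\leq\epsilon k$ for all $m\leq i\leq m+M$. The constants $c_1,\epsilon\in(0,1/2)$ are chosen at the end. Below, $c$ and $C$ depend only on $d$, and sums over $i$ run over $m\leq i<m+M$.

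Fix a vertex $v$, put $B=B_v^{2k}$, and define
\[
 f(x)=(k-\dist(v,x))_+,\qquad
 F_i(x)=\big(k-\dist(v,x)+i/n-X_x^{(i)}\big)_+,\qquad
 \Psi_i=\sum_xF_i(x)^2.
\]
A bar denotes the average of a function over $V$. On $\mathcal G$, the function $F_i$ is supported on $B$ and satisfies $|F_i-f|\leq\epsilon k$.

Each move of a ball lowers the load by one and changes the distance to $v$ by at most one. So, as in~\cite[Section~3]{BSSS16}, ball $i+1$ lands at a vertex where $F_i$ is at least $F_i(U_{i+1})$. The function $y^2-(y-1)_+^2$ is increasing on $[0,\infty)$ and is at least $2y-1$. On $\mathcal G$, the ball therefore lowers $\Psi$ by at least $2F_i(U_{i+1})-\mathbf 1(U_{i+1}\in B)$. Replacing $i/n$ by $(i+1)/n$ raises $\Psi$ by at most $2\overline{F_i}+|B|/n^2$.

With probability $1-o(1)$, for every $v$ at most $2k^2|B|$ of the $M$ balls are born in $B$, because the mean $k^2|B|$ is $\omega(\log n)$. On $\mathcal G$ we also have $\Psi_m\leq4k^2|B|$. Summing over $i$ and using $\Psi_{m+M}\geq0$, we obtain on $\mathcal G$ that
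\begin{equation}\label{eq:export}
 \sum_i\big(F_i(U_{i+1})-\overline{F_i}\big)\leq Ck^{d+2}\qquad\text{for every $v$}.
\end{equation}

Let $e_i=F_i-f$ if $\Gap^{(i)}\leq\epsilon k$, and $e_i=0$ otherwise. The sum $\sum_i(e_i(U_{i+1})-\overline{e_i})$ is a martingale. Its increments are at most $2\epsilon k$ in absolute value, and its total conditional variance is at most $C\epsilon^2k^{d+4}$. By Lemma~\ref{lem:tails}(i), with probability $1-o(1)$ its absolute value is at most $C\epsilon k^{d/2+2}\sqrt{\log n}$ for every $v$.

The remaining sum $\sum_i(f(U_{i+1})-\overline f)$ has independent terms bounded by $k$, and its variance is at least $ck^{d+4}$. By Lemma~\ref{lem:tails}(ii) with $x=\frac12\sqrt{\log n}$, it is at least $ck^{d/2+2}\sqrt{\log n}$ with probability at least $n^{-1/4}$. There are $n^{1-o(1)}$ centers $v$ with disjoint balls $B$, so with probability $1-o(1)$ this happens for one of them.

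Outside an event of probability $o(1)$, the event $\mathcal G$ and~\eqref{eq:export} therefore imply
\[
 (c-C\epsilon)\sqrt{\log n}\leq Ck^{d/2}\leq Cc_1^{d/2}\sqrt{\log n}.
\]
This is false if $\epsilon$ and $c_1$ are small enough. Hence $\Pro{\mathcal G}=o(1)$.
\end{proof}

\appendix
\section{Standard technical results}

\begin{lem}[KLS inequality~\cite{BKL,BK}]\label{lem:kls}
There is a universal constant $\kappa\geq1$ with the following property. Let $\nu$ be a log-concave probability measure on a Euclidean space, and let $\sigma^2$ be the largest eigenvalue of its covariance. Then $\Var{g}\leq\kappa\sigma^2\,\Ex{\|\nabla g\|^2}$ for every Lipschitz function $g$.
\end{lem}

For the measures $\nu_a$, the inequality extends to all $g\in H^1(\Omega)$ by density.

\begin{lem}[Bochner's inequality on a polytope]\label{lem:bochner}
Let $\Omega$ be a full-dimensional convex polytope in a Euclidean space. Let $\nu$ be the probability measure on $\Omega$ with density proportional to $e^{\langle a,x\rangle}$, and let $f$ be an affine function with $\Ex{f}=0$. Then there is a vector field $w$ of class $H^1$, whose trace is tangent to every facet, such that
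\[
 \Ex{\langle\nabla f,w\rangle}=\Ex{f^2}\qquad\text{and}\qquad\Ex{\|Dw\|_{\mathrm{HS}}^2}\leq\Ex{f^2}.
\]
\end{lem}
\begin{proof}
We follow the approximation argument of~\cite[Section~3.2]{Gri}. Take smooth convex bodies $\Omega_j$ decreasing to $\Omega$, and extend $\nu$ to them with the same exponential density. Let $f_j$ be $f$ minus its $\nu$-average on $\Omega_j$. Let $\psi_j$ be the smooth solution with mean zero of
\[
 -\operatorname{div}\nabla\psi_j-\langle a,\nabla\psi_j\rangle=f_j
\]
on $\Omega_j$, with Neumann boundary condition. The weighted Reilly formula (see~\cite{KM}) states that $\int_{\Omega_j}f_j^2\,d\nu$ equals $\int_{\Omega_j}\|D^2\psi_j\|_{\mathrm{HS}}^2\,d\nu$ plus a boundary term. That term is non-negative by convexity. Together with the Poincar\'e inequality, this bounds $\psi_j$ in $H^2(\Omega_j)$ uniformly in $j$.

A subsequence therefore converges weakly in $H^2(\Omega)$ to some $\psi$ with $\Ex{\|D^2\psi\|_{\mathrm{HS}}^2}\leq\Ex{f^2}$. The volume of $\Omega_j\setminus\Omega$ tends to zero, so $\Ex{\langle\nabla\chi,\nabla\psi\rangle}=\Ex{\chi f}$ for every smooth $\chi$. By Green's formula, the normal trace of $\nabla\psi$ vanishes. Take $w=\nabla\psi$ and $\chi=f$.
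\end{proof}

\begin{lem}[{Talagrand's comparison theorem~\cite[Chapter~2]{Tal}}]\label{lem:talagrand}
Let $(\Gamma_v)$ be a centered Gaussian vector and $(\phi_v)$ a centered random vector. Suppose that $\Ex{e^{\lambda(\phi_u-\phi_v)}}\leq\exp(A\lambda^2\Var{\Gamma_u-\Gamma_v})$ for all $u$, $v$ and $\lambda\in\R$. Then $\Ex{\max_v\phi_v}\leq C\sqrt A\,\Ex{\max_v\Gamma_v}$ for a universal constant $C$.
\end{lem}

\begin{lem}[Tail bounds]\label{lem:tails}
Let $S$ be a sum of martingale differences, each bounded by $\beta$ in absolute value.
\begin{enumerate}
\item[(i)] {\rm(Freedman~\cite{Fre}.)} If the conditional variances always sum to at most $s^2$, then for all $\lambda>0$,
\[
 \Pro{|S|\geq\lambda}\leq2\exp\Big(-\frac{\lambda^2}{2s^2+2\beta\lambda/3}\Big).
\]
\item[(ii)] {\rm(Kolmogorov; see~\cite[Theorem~5.2.2]{Sto}.)} There is a universal constant $x_0$ such that, if the terms are independent, $s^2=\Var{S}$ and $x_0\leq x\leq s/(x_0\beta)$, then $\Pro{S\geq xs}\geq e^{-x^2}$.
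\end{enumerate}
\end{lem}

\end{document}
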